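\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CE{{\mathcal E}}
\def\CK{{\mathcal K}}
\def\CO{{\mathcal O}}
\def\CP{{\mathcal P}}
\def\CV{{\mathcal V}}
\def\sK{{\mathsf K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\title[Barrier-top resonances of any multiplicity]{Spectral projection and optimal resolvent estimate for barrier-top resonances of any multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the resonances created by the maximum of the potential of a semiclassical Schr\"odinger operator. The potential is smooth, analytic only at infinity, and no arithmetic condition is imposed on its Hessian. We count the resonances near each pseudo-resonance and give the complete expansion of the associated spectral projection. We then find the exact order of the cut-off resolvent, away from its poles, in discs of size $h$ around the top energy. Finally, we determine the time at which the resonance expansion of the Schr\"odinger group sets in, and the exact order of its remainder.
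\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with the resonances of $P=-h^2\Delta+V(x)$ created by a non-degenerate global maximum $E_0$ of $V$. We describe those at distance $\CO(h)$ from $E_0$, with their spectral projections, and we measure their effect on the resolvent and on the Schr\"odinger group. The Lyapunov exponents $\lambda_1\le\dots\le\lambda_n$ of the maximum are arbitrary.

For globally analytic potentials, Briet, Combes and Duclos \cite{BCD} and Sj\"ostrand \cite{Sj} showed that these resonances are given, with multiplicity and modulo $o(h)$, by the pseudo-resonances $E_0-ih\sum_j\lambda_j(\alpha_j+\frac12)$, $\alpha\in\N^n$. Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ19} extended the localization to smooth potentials which are analytic at infinity, but left the multiplicities open. We show that they are the same as in the analytic case.

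The spectral projection was computed by the same authors in \cite[Theorem 4.1]{BFRZ11} under two hypotheses: $V$ is globally analytic, and the pseudo-resonance comes from a single $\alpha$. The simplest double resonance is discussed there heuristically. In Section \ref{s4} we remove both hypotheses. The projection on the resonances close to any pseudo-resonance is a sum, over the corresponding $\alpha$, of rank one operators of the form found in \cite{BFRZ11}, with the same constants. On its range, $P$ acts by a matrix having an expansion in powers of $h$.

Away from its poles, the cut-off resolvent is bounded by an unspecified power of $h^{-1}$ \cite{BFRZ11,BFRZ19}. On the real axis, the bound $h^{-1}|\ln h|$ of Alexandrova, Bony and Ramond \cite{ABR} is optimal, as follows also from the general result of Bony, Burq and Ramond \cite{BBR}. Below the real axis, Dyatlov and Waters \cite{DW} obtained, for general trapping, a lower bound in terms of the largest Lyapunov exponent. In Section \ref{s5} we prove that, for $|z-E_0|\le Ch$ and $z$ at distance of order $h$ from the pseudo-resonances,
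\[
\|\chi(P-z)^{-1}\chi\|\asymp\frac1h\int_0^{|\ln h|/\lambda_1}e^{-t\im z/h}\prod_{j=1}^n\min\big(1,h^{-1/2}e^{-\lambda_jt/2}\big)\,dt .
\]
We also give an upper bound in a strip of fixed length, which connects this one to the non-trapping estimate. We do not prove a matching lower bound when $|z-E_0|\gg h$.

A resonance expansion of the Schr\"odinger group, with a remainder $\CO(h^{-K}e^{-\mu t})$ and $K$ unspecified, is given in \cite[Theorem 6.1]{BFRZ11}. It is observed there, using De Bi\`evre and Robert \cite{DR}, that in dimension one it cannot hold before the time $|\ln h|/\lambda_1$. We prove in Section \ref{s6} that this is the exact threshold in every dimension, and we find the order of the remainder.

All the results come from a formula for the propagator during times of order $|\ln h|$. Its proof combines the quantum Birkhoff normal form (see \cite{KK,IS,CV}), Sternberg's removal of flat terms \cite{St,IS}, and a long time WKB construction in the spirit of \cite{HS,BFRZ07,NZ}. The norm of the resulting oscillatory integral is estimated by an anisotropic version of H\"ormander's argument \cite{Ho}. We pass to the resolvent by a maximum principle, an idea which goes back in this context to Tang and Zworski \cite{TZ}.

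\section{Assumptions and resonances}\label{s2}

Let $P=-h^2\Delta+V(x)$ on $\R^n$, $n\ge1$, and $p(x,\xi)=\xi^2+V(x)$. We work under the hypotheses of \cite{BFRZ19}.
\begin{enumerate}
\item[(A1)] $V\in C^\infty(\R^n;\R)$ has a holomorphic extension to a set $\{|\re x|>C_0,\ |\im x|\le c_0|x|\}$, in which it tends to $0$ at infinity.
\item[(A2)] $V(x)=E_0-\sum_j\lambda_j^2x_j^2/4+\CO(x^3)$ near $0$, with $E_0>0$ and $0<\lambda_1\le\dots\le\lambda_n$.
\item[(A3)] The only bounded trajectory of $H_p$ in $p^{-1}(E_0)$ is the point $(0,0)$.
\end{enumerate}
The energies close to $E_0$, other than $E_0$, are then non-trapping (see \cite[Section 2]{BFRZ11}). We fix $\varepsilon>0$ small, so that this is true in $[E_0-4\varepsilon,E_0+4\varepsilon]$. Let $\Lambda_+$ and $\Lambda_-$ be the unstable and stable manifolds of $(0,0)$. Near that point they are the graphs of $\pm\nabla\varphi_+$, where $\varphi_+(x)=\sum_j\lambda_jx_j^2/4+\CO(x^3)$.

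The resonances are the eigenvalues of the distorted operator $P_\theta$, and their multiplicities are the ranks of its Riesz projections \cite{Hu}. We write $R(z):L^2_{\rm comp}\to L^2_{\rm loc}$ for the continuation of $(P-z)^{-1}$ from $\im z>0$. If the distortion takes place outside the support of $\chi\in C_0^\infty(\R^n)$, then $\chi R(z)\chi=\chi(P_\theta-z)^{-1}\chi$.

The letter $\mu$ always denotes an element of $\{\lambda\cdot\alpha;\ \alpha\in\N^n\}$. We set
\begin{gather*}
\Sigma=\frac12\sum_j\lambda_j,\qquad z_\mu=E_0-ih(\Sigma+\mu),\qquad \CA_\mu=\{\alpha\in\N^n;\ \lambda\cdot\alpha=\mu\},\qquad N_\mu=\#\CA_\mu,\\
t_j=\frac{|\ln h|}{\lambda_j},\qquad m(t)=\prod_{j=1}^n\min\big(1,h^{-1/2}e^{-\lambda_jt/2}\big),\qquad \sigma=\frac{z-E_0}h,\qquad s=-\im\sigma,\\
\Omega(C,\delta)=\big\{z;\ |\re z-E_0|\le\varepsilon,\ |\im z|\le Ch,\ |z-z_\mu|\ge\delta h\text{ for all }\mu\big\}.
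\end{gather*}
We use three known results on resonances. The first is \cite[Theorem 2.1]{BFRZ19}.

\begin{theorem}[Bony, Fujii\'e, Ramond, Zerzeri]\label{k1}
Assume (A1)--(A3), and let $C,\delta>0$ and $\chi\in C_0^\infty(\R^n)$. For $h$ small, there is no resonance in $\Omega(C,\delta)\cap D(E_0,Ch)$, and $\|\chi R(z)\chi\|\le h^{-K}$ in this set for some $K$.
\end{theorem}

The second is the estimate from which the resonance free region is derived in \cite{Ma}. See also the proof of \cite[Theorem 1]{SZ}.

\begin{theorem}[Martinez]\label{k2}
Assume (A1) and that $E_0>0$ is non-trapping. Let $C>0$ and $\theta=C'h|\ln h|$ with $C'$ large. Then $\|(P_\theta-z)^{-1}\|\le h^{-K}$ in $D(E_0,Ch)$, for some $K$ and $h$ small.
\end{theorem}

The third is contained in Theorems 3.1 and 6.1 of \cite{BFRZ11}, combined with Remark 2.4 of that paper. It is only used after its hypothesis has been checked in Section \ref{s4}.

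\begin{theorem}[Bony, Fujii\'e, Ramond, Zerzeri]\label{k3}
Assume (A1)--(A3). Suppose that, for each $\mu$, there are exactly $N_\mu$ resonances at distance $o(h)$ from $z_\mu$, and that the resonance has an expansion in powers of $h$ when $N_\mu=1$. Then, for $\varepsilon$ small, the conclusion of Theorem \ref{k1} holds in the whole of $\Omega(C,\delta)$. Moreover, for $\psi\in C_0^\infty([E_0-\varepsilon,E_0+\varepsilon])$ and uniformly in $t\ge0$,
\[
\chi e^{-itP/h}\chi\psi(P)=\CO(h^{-K}e^{-\Sigma t/2})+\CO(h^\infty).
\]
\end{theorem}

We refer to \cite{Zw} for semiclassical analysis. The Weyl quantization is denoted by $\Op$, and $S^{1/8}$ is the class of symbols with $|\partial^\gamma a|\lesssim h^{-|\gamma|/8}$. A symbol is classical if it has an expansion in non-negative integer powers of $h$. We write $\widehat f$ for the unitary semiclassical Fourier transform, and $f\prec g$ if $g=1$ near $\supp f$. We fix a smooth non-decreasing function $\zeta$, equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,+\infty[$. From now on (A1)--(A3) are assumed and $h$ is small.

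The propagator is studied in Section \ref{s3}. Sections \ref{s4}, \ref{s5} and \ref{s6} treat the spectral projection, the resolvent and the resonance expansion. The normal form is constructed in Appendix \ref{sA}.

\section{Estimate of the cut-off propagator}\label{s3}

Fix $\psi_0\prec\psi_1$ in $C_0^\infty(]E_0-4\varepsilon,E_0+4\varepsilon[)$, with $\psi_0=1$ on $[E_0-2\varepsilon,E_0+2\varepsilon]$. For $\chi\in C_0^\infty(\R^n)$, put
\[
U(t)=e^{-it(P-E_0)/h},\qquad W(t)=\chi U(t)\psi_0(P)\chi .
\]

\begin{theorem}[Propagator estimate]\label{T1}
For every $L>0$, we have $\|W(t)\|\lesssim m(t)$ for $0\le t\le L|\ln h|$. If $\chi=1$ near $0$, then $\|W(t)\|\asymp m(t)$ for these times.
\end{theorem}

Thus the decay rate increases by $\lambda_j/2$ at each of the times $t_j$. The formulas obtained in the course of the proof are the basis of the next sections. We take $L$ large and set $I_L=[L^{-1}|\ln h|,L|\ln h|]$.

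\subsection{Normal form}

A monomial $h^jy^\alpha\eta^\beta$ is given the degree $2j+|\alpha|+|\beta|$. It is called \emph{resonant} if $\lambda\cdot\alpha=\lambda\cdot\beta$, in which case $|\alpha|$ and $|\beta|$ are comparable. Let $Q^\circ=\Op(\sum_j\lambda_jy_j\eta_j)$. The quantization of a resonant monomial commutes with $Q^\circ$, and
\[
e^{-itQ^\circ/h}f(y)=e^{-\Sigma t}f(e^{-t\lambda}y),\qquad e^{-t\lambda}y=(e^{-\lambda_jt}y_j)_j .
\]

\begin{proposition}\label{nf}
There are a unitary Fourier integral operator $\CV$, quantizing a canonical map $\kappa$ which fixes $0$ and has the linear part
\begin{equation}\label{lin}
y_j=\lambda_j^{-1/2}(\xi_j+\lambda_jx_j/2),\qquad\eta_j=\lambda_j^{-1/2}(\xi_j-\lambda_jx_j/2),
\end{equation}
and a real, compactly supported, classical symbol $r\sim\sum h^jr_j$, with the following properties.

$i)$ $\CV(P-E_0)\CV^*=Q:=Q^\circ+\Op(r)$ microlocally in a ball $B_0$ centered at $0$.

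$ii)$ The Taylor series of $r$ in $(y,\eta,h)$ consists of resonant monomials of degree at least $3$. Let $r^\ell$ be its part of degree at most $\ell$. For all $N$ and $\gamma$, and $\ell$ large enough, $\partial^\gamma(r-r^\ell)=\CO(h^N+\min(|y|,|\eta|)^N)$ in $B_0$.

$iii)$ The principal symbol $q$ of $Q$ satisfies $H_q|y|\ge\lambda_1|y|/2$ and $H_q|\eta|\le-\lambda_1|\eta|/2$ on $\R^{2n}$.
\end{proposition}

The proof is in Appendix \ref{sA}. Near $0$, $\kappa$ sends $\Lambda_+$ to $\{\eta=0\}$ and $\Lambda_-$ to $\{y=0\}$.

\subsection{Propagation during logarithmic times}

\begin{lemma}\label{mono}
Let $\mathcal H$ be $P$ or $Q$, and let $X$ be the corresponding field $H_p$ or $H_q$. Let $g(t)$ be a real symbol such that $g$ and $h^{1/8}(\partial_t+X)g$ are bounded in $S^{1/8}$ and $(\partial_t+X)g\ge0$. Let $a,b\in S^{1/8}$, with $g(t')\ge1$ on $\supp a$ and $g(t)\le0$ on $\supp b$. Then $\Op(b)e^{-i(t-t')\mathcal H/h}\Op(a)=\CO(h^\infty)$ for $0\le t-t'\le L|\ln h|$.
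\end{lemma}

\begin{proof}
Take non-increasing functions $f_1\prec f_2\prec\cdots$, equal to $1$ on $]-\infty,\frac14]$ and to $0$ on $[\frac34,+\infty[$. Let $u$ solve the Schr\"odinger equation with $u(t')=\Op(a)u_0$, $\|u_0\|=1$, and put $n_k=\|\Op(f_k(g))u\|^2$. Since $f_kf_k'(g)(\partial_t+X)g\le0$, the sharp G\aa rding inequality gives $\partial_tn_k\le C_kh^{1/2}n_{k+1}+\CO(h^\infty)$. We have $n_k(t')=\CO(h^\infty)$ and $n_k\lesssim1$. Integrating and iterating, we get $n_1(t)=\CO(h^\infty)$.
\end{proof}

\begin{lemma}\label{noret}
Let $a,b\in C_0^\infty(T^*\R^n)$, with $\supp a\subset p^{-1}([E_0/2,2E_0])$. Suppose that the forward trajectories from $\supp a$ go to infinity and never meet $\supp b$. Then $\Op(b)U(t)\Op(a)=\CO(h^\infty)$ for $0\le t\le L|\ln h|$. The same is true backward in time.
\end{lemma}

\begin{proof}
Let $0\le\psi\in C_0^\infty([E_0/3,3E_0])$ be equal to $1$ near $[E_0/2,2E_0]$. Put $v=x\cdot\xi/|x|$ and $g=\psi(p)\zeta(|x|-R)\zeta(4E_0^{-1/2}v)$. We have $H_p|x|=2v$ and $H_pv=(2\xi^2-2v^2-x\cdot\nabla V)/|x|$, and both $V$ and $x\cdot\nabla V$ tend to $0$ at infinity. Hence, for $R$ large, $H_pg\ge0$ and $g=0$ on $\supp b$. On an escaping trajectory $v$ tends to $\sqrt p$. So the flow takes $\supp a$ into the interior of $\{g=1\}$ in a bounded time. We use Egorov's theorem up to that time, and Lemma \ref{mono} afterwards.
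\end{proof}

\subsection{The propagator of $Q$}

We look for a formal solution of $(hD_t+Q)\sK=0$, equal to $e^{iy\cdot\eta/h}$ at $t=0$, of the form $\sK=e^{-\Sigma t}e^{i\phi/h}b$. In the variable $w=e^{-t\lambda}y$, the equation becomes $(hD_t+\Op(r))(e^{i\phi/h}b)=0$. We split it into
\[
\partial_t\phi+r_0(w,\partial_w\phi)=0,\qquad
\partial_tb=-\frac ih\big(e^{-i\phi/h}\Op(r)e^{i\phi/h}-r_0(w,\partial_w\phi)\big)b ,
\]
with $\phi=w\cdot\eta$ and $b=1$ at $t=0$. Since $r$ starts in degree $3$, the time derivative of each homogeneous part of $\phi$, or of $b$, is determined by parts of lower degree of that unknown. So there is a unique solution in formal series of $(w,\eta,h)$, and its coefficients are polynomials in $t$. The equations are invariant under $(w,\eta)\mapsto(e^{a\lambda}w,e^{-a\lambda}\eta)$, $a\in\R$, so that only resonant monomials occur.

From now on $\phi$ and $b$ are truncated at a large degree $\ell$. With $\epsilon_j=e^{-\lambda_jt}$, they are finite sums of resonant monomials:
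\begin{equation}\label{phi}
\phi=\sum_j\epsilon_jy_j\eta_j+\sum_{|\alpha|+|\beta|\ge3}\phi_{\alpha\beta}(t)\epsilon^\alpha y^\alpha\eta^\beta,\qquad
b=1+\sum_{2j+|\alpha|+|\beta|\ge1}b_{j\alpha\beta}(t)h^j\epsilon^\alpha y^\alpha\eta^\beta .
\end{equation}
The function $\sK=e^{-\Sigma t}e^{i\phi/h}b$ satisfies
\begin{equation}\label{resid}
(hD_t+Q^\circ+\Op(r^\ell))\sK=e^{-\Sigma t}e^{i\phi/h}\times(\text{a finite sum of such monomials of degree}>\ell).
\end{equation}
Let $\varrho>0$ be small, and let $\tau\in C_0^\infty(B(0,\varrho))$ be equal to $1$ near $\overline{B(0,\varrho/2)}$. Define
\[
\CK(t)f(y)=(2\pi h)^{-n/2}\int\tau(y)\sK(t,y,\eta)\tau(\eta)\widehat f(\eta)\,d\eta .
\]

\begin{proposition}\label{wkb}
Given $N$ and $L$, for $\ell$ large we have $\tau(y)e^{-itQ/h}\tau(hD)=\CK(t)+\CO(h^N)$, uniformly for $t\in I_L$.
\end{proposition}

\begin{proof}
Fix $t\in I_L$ and $c=\min(\lambda_1/2,1/8L)$. Let $\tau_1\in C_0^\infty(B(0,4\varrho))$ be equal to $1$ on $B(0,3\varrho)$, and put $\chi_{t'}(y)=\tau_1(e^{c(t-t')}y)\in S^{1/8}$ for $0\le t'\le t$. For $y\in\supp\chi_{t'}$ and $|\eta|\le\varrho$, we have
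\[
|e^{-t'\lambda}y|\lesssim e^{-ct}\le h^{c/L},\qquad|\partial_y\phi(t',y,\eta)|\le C\varrho e^{-\lambda_1t'/2}.
\]
Here $C$ does not depend on $\ell$: the terms of $\phi$ which are linear in $y$ are finite in number, and the others gain a factor $e^{-ct}$. Thus $(y,\partial_y\phi)\in B_0$ if $\varrho$ is small, and $\min(|y|,|\partial_y\phi|)\lesssim h^{c/2L}$.

The usual expansion of $\Op(r)(e^{i\phi/h}\chi_{t'}b)$ only involves derivatives of $r$ at $(y,\partial_y\phi)$. By Proposition \ref{nf} $ii)$, we can replace $r$ by $r^\ell$ with an error $\CO(h^{N'})$, where $N'\to\infty$ with $\ell$. The right hand side of \eqref{resid} is also $\CO(h^{N'})$ on $\supp\chi_{t'}$. So, modulo $\CO(h^{N'})$ in $L^2(dy)$, the function $(hD_{t'}+Q)(\chi_{t'}\sK(t'))$ is polynomially bounded and supported in $|y|\ge3\varrho e^{-c(t-t')}$. The initial error $(1-\chi_0)\tau(hD)f$ is supported in the same region, with $t'=0$.

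By Proposition \ref{nf} $iii)$, Lemma \ref{mono} applies to $g(t')=\zeta(e^{c(t-t')}|y|/\varrho-1)$. It shows that $\tau(y)e^{-i(t-t')Q/h}$ is $\CO(h^\infty)$ on functions supported in that region. Duhamel's formula gives the result.
\end{proof}

\subsection{Back to $P$}

Let $\omega\in C_0^\infty(T^*\R^n)$ be equal to $1$ near $0$ and have a small support. When $\chi=1$ near $0$, we also fix $\tau_0\in C_0^\infty(\R^n)$, equal to $1$ near $0$ and with a still smaller support, and we set $\Xi=\tau_0(y)\tau_0(hD)$.

\begin{proposition}\label{glob}
There is $T_0>0$ with the following property. Put
\[
B_1=\chi\psi_1(P)U(T_0)\Op(\omega)\CV^*,\qquad B_2=\CV\Op(\omega)U(T_0)\psi_0(P)\chi .
\]
Given $N$ and $L$, for $\ell$ large and $t\in I_L$,
\begin{align}
W(t)&=B_1\CK(t-2T_0)B_2+\CO(h^N),\label{G1}\\
\Xi\CV W(t)\CV^*\Xi&=\tau_0(y)\CK(t)\tau_0(hD)+\CO(h^N)\qquad\text{if $\chi=1$ near $0$.}\label{G2}
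\end{align}
These identities can be differentiated any fixed number of times in $t$.
\end{proposition}

\begin{proof}
We first show that, for $0\le t\le L|\ln h|$,
\begin{equation}\label{PQ}
\Op(\omega)U(t)\Op(\omega)=\Op(\omega)\CV^*e^{-itQ/h}\CV\Op(\omega)+\CO(h^\infty).
\end{equation}
Let $A=\Op(\tau(y)\tau(\eta))$ and $v(t)=\CV^*Ae^{-itQ/h}\CV\Op(\omega)f$. Then $(hD_t+P-E_0)v$ equals $\CV^*[Q,A]e^{-itQ/h}\CV\Op(\omega)f$ modulo $\CO(h^\infty)$. Suppose that $|\eta|<\varrho_1\ll\varrho$ on $\kappa(\supp\omega)$. By Lemma \ref{mono} with $g=\zeta(2-|\eta|/\varrho_1)$, this error is microlocalized in $\kappa^{-1}\{\varrho/2\le|y|\le\varrho,\ |\eta|\le3\varrho_1\}$. By (A3), the trajectories of $\Lambda_+\setminus\{0\}$ go to infinity. Hence, if $\varrho_1$ and $\supp\omega$ are small, the forward trajectories from this set go to infinity without meeting $\supp\omega$. Lemma \ref{noret} and Duhamel's formula give \eqref{PQ}.

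Let $\CB=\{|x|\le R,\ |p-E_0|\le4\varepsilon\}$. We take $R$ so large that $\supp\chi\subset\{|x|<R\}$ and that a trajectory which leaves $\CB$ goes to infinity and never returns. The only trajectory contained in $\CB$ is $\{0\}$. By compactness, there is $T_0$ such that every piece of trajectory of length $2T_0$ in $\CB$ has its midpoint in the interior of $\{\omega=1\}$. Therefore the range of $U(T_0)(1-\Op(\omega))U(T_0)\psi_0(P)\chi$ is microlocalized at points which have left $\CB$. We apply Lemma \ref{noret} to it, and argue in the same way on the left, backward in time. This gives, for $3T_0\le t\le L|\ln h|$,
\[
W(t)=\chi\psi_1(P)U(T_0)\Op(\omega)U(t-2T_0)\Op(\omega)U(T_0)\psi_0(P)\chi+\CO(h^\infty).
\]
Now \eqref{G1} follows from \eqref{PQ} and Proposition \ref{wkb}.

The same two results show that the left hand side of \eqref{G2} is $\Xi\CK(t)\Xi+\CO(h^N)$. Since $\partial_{y,\eta}\phi=o(1)$ for $t\in I_L$, non-stationary phase gives $\tau_0(hD)\CK(t)\tau_0(y)=\CK(t)+\CO(h^\infty)$, which proves \eqref{G2}. Finally, the $k$-th time derivatives of all the terms are $\CO(h^{-k-n/2})$, so the last assertion follows by interpolation.
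\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{lemma}\label{L2}
Let $a(y,\eta)$ be bounded in $C_0^\infty(]-1,1[^{2n})$. For $t\in I_L$, the operator with kernel $h^{-n/2}e^{-\Sigma t}e^{i\phi(t,y,\eta)/h}a(y,\eta)$ has norm $\CO(m(t))$ on $L^2$.
\end{lemma}

\begin{proof}
Expanding $a$ in a Fourier series, we can replace it by the characteristic function of $[-1,1]^{2n}$. Let $k$ be the number of indices with $\epsilon_j\ge h$. Write $y=(y',y'')$ and $\eta=(\eta',\eta'')$ with $y',\eta'\in\R^k$. It is enough to show that, for fixed $(y'',\eta'')$, the operator $T$ with kernel $e^{i\phi/h}$ on $[-1,1]^k\times[-1,1]^k$ satisfies
\begin{equation}\label{TT}
\|T\|^2\lesssim\prod_{j\le k}h/\epsilon_j ,
\end{equation}
because $h^{-n/2}e^{-\Sigma t}\prod_{j\le k}(h/\epsilon_j)^{1/2}=m(t)$. This is clear for $k=0$.

Collect the terms of \eqref{phi} which are linear in $\eta$:
\[
\phi=\sum_j\epsilon_j\eta_j\widetilde y_j+\phi',
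\]
where $\phi'$ only has monomials with $|\beta|\ge2$. By resonance, $\widetilde y_j-y_j$ is a polynomial in $t$ and in the $y_i$ with $\lambda_i<\lambda_j$. So $y'\mapsto\widetilde y'$ is a triangular map of Jacobian $1$, and its inverse is polynomial in $(t,\widetilde y')$. It sends the cube into a ball of radius $R$, where $R$ is a power of $t$. We use $\widetilde y'$ as a variable. We can only increase the norm by replacing the image of the cube by a smooth cut-off at the scale $R$.

A monomial of $\phi'$ containing $\eta_j$ has the factor $\epsilon^\alpha=\epsilon^\beta\le\epsilon_1\epsilon_j$. Hence $\partial_{\widetilde y'}^\gamma\partial_{\eta_j}\phi'=\CO(\epsilon_je^{-\lambda_1t/2})$ for $|\widetilde y'|\lesssim R$ and all $\gamma$. The kernel of $T^*T$ at $(\eta',\widetilde\eta')$ is thus an integral in $\widetilde y'$ whose phase is
\[
v\cdot\widetilde y'+\CO_{C^\infty}(e^{-\lambda_1t/2}|v|),\qquad v=\big(\epsilon_j(\widetilde\eta_j-\eta_j)\big)_{j\le k}.
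\]
Rescaling $\widetilde y'$ by $R$ and integrating by parts, we bound this kernel by $CR^k(1+R|v|/h)^{-k-1}$. Schur's test gives \eqref{TT}, with no factor $R$ left.
\end{proof}

For $t\in I_L$, the upper bound of Theorem \ref{T1} follows from \eqref{G1} and Lemma \ref{L2}. For $t\le L^{-1}|\ln h|$, we have $m(t)=1$ and it follows from unitarity.

For the lower bound we rescale. Given any splitting $t=t'+t''$, put
\begin{equation}\label{YZ}
Y=h^{-1/2}e^{-t'\lambda}y,\qquad Z=h^{-1/2}e^{-t''\lambda}\eta .
\end{equation}
Since all the monomials are resonant, \eqref{phi} becomes
\begin{equation}\label{scal}
\frac\phi h=Y\cdot Z+\sum_{d=3}^\ell h^{\frac d2-1}\phi_d(t,Y,Z),\qquad b=1+\sum_{d=1}^\ell h^{\frac d2}b_d(t,Y,Z),
\end{equation}
where $\phi_d$ and $b_d$ are polynomials, and $\phi_d$ is homogeneous of degree $d$ in $(Y,Z)$. By Cauchy's inequalities, for $0\le t\le L|\ln h|$ and every $R>0$,
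\begin{equation}\label{tay}
e^{\Sigma t}\sK=\sum_{\lambda\cdot\alpha=\lambda\cdot\beta}k_{\alpha\beta}(t)Y^\alpha Z^\beta,\qquad
k_{\alpha\beta}=\delta_{\alpha\beta}\frac{i^{|\alpha|}}{\alpha!}+\CO_R\big(h^{1/4}R^{-|\alpha|-|\beta|}\big).
\end{equation}
The time derivatives of the $k_{\alpha\beta}$ obey the same bound as the error term. Set
\begin{equation}\label{rho}
\rho_j(t)=\min\big(1,h^{1/2}e^{\lambda_jt/2}\big),\qquad\text{so that}\qquad h^{-n/2}e^{-\Sigma t}\prod_j\rho_j(t)=m(t).
\end{equation}
On the box $|y_j|,|\eta_j|\le c\rho_j(t)$ with $c$ small, \eqref{tay} with $t'=t''$ gives $|e^{\Sigma t}\sK-1|\le1/2$. Testing \eqref{G2} on characteristic functions of this box, we get $\|W(t)\|\gtrsim m(t)$ for $t\in I_L$.

For $t\le L^{-1}|\ln h|$ and $L$ large, the long time Egorov theorem \cite{BR} gives
\begin{equation}\label{ego}
W(t)=U(t)\Op(a_t)\psi_0(P)\chi+\CO(h^\infty),
\end{equation}
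where $a_t\in S^{1/8}$ is supported in $\exp(-tH_p)(\CB)$ and $a_t(0)=1+o(1)$. So $\|W(t)\|\gtrsim1$, and Theorem \ref{T1} is proved.

\subsection{Expansion after the time $t_1$}

Let $\CP_\mu$ be the span of the $y^\alpha$, $\alpha\in\CA_\mu$. It is preserved by the quantization of every resonant monomial. So the Taylor series of $Q$ acts on $\CP_\mu$, in the basis $(y^\alpha)$, as $h$ times a formal series of matrices in $h$. Let $Q_\mu(h)$ be a Borel sum of this series. We denote by $\|\cdot\|_h$ the operator norm in the basis $(h^{-|\alpha|/2}y^\alpha)$. A monomial of degree $d$ has norm $\CO(h^{d/2})$, so
\begin{equation}\label{Qmu}
\|Q_\mu+ih(\Sigma+\mu)\|_h\lesssim h^{3/2}.
\end{equation}
Define $\CK_\mu(t)$ like $\CK(t)$, with $\sK$ replaced by
\[
\sK_\mu(t,y,\eta)=\sum_{\alpha\in\CA_\mu}\frac{(i\eta/h)^\alpha}{\alpha!}\,e^{-itQ_\mu/h}y^\alpha ,
\]
and set $W_\mu(t)=B_1\CK_\mu(t-2T_0)B_2$. For $\nu\ge0$ and $t\ge t_1$, put
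\begin{equation}\label{Enu}
\CE_\nu(t)=\max_{\lambda\cdot\alpha\ge\nu}h^{-|\alpha|-\frac n2}e^{-(\Sigma+\lambda\cdot\alpha)t}\le m(t_1)e^{-(\Sigma+\nu)(t-t_1)} .
\end{equation}
Since $h^{-1}e^{-\lambda_jt}\le1$, the maximum is reached at some $\alpha$ with $\lambda\cdot\alpha<\nu+\lambda_n$.

\begin{lemma}\label{expa}
For $k\in\N$ and $t_1\le t\le L|\ln h|$,
\[
\Big\|\partial_t^k\Big(W-\sum_{\mu<\nu}W_\mu\Big)(t)\Big\|\lesssim\CE_\nu(t),\qquad
\Big\|\tau_0(y)\Big(\CK-\sum_{\mu<\nu}\CK_\mu\Big)(t)\,\tau_0(hD)\Big\|\asymp\CE_\nu(t).
\]
\end{lemma}

\begin{proof}
By \eqref{resid}, the component in $\CP_\mu$ of the Taylor series of $y\mapsto\sK$ solves the equation $(hD_t+Q_\mu)u=\CO(h^{N'})$ for $0\le t\le L|\ln h|$, where $N'\to\infty$ with $\ell$. It equals $\sK_\mu$ at $t=0$. By \eqref{Qmu}, it equals $\sK_\mu$ for all these times, up to an arbitrarily high power of $h$.

It remains to estimate the terms of \eqref{tay} with $\lambda\cdot\alpha\ge\nu$. For $|y_j|,|\eta_j|\le C$,
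\[
|Y^\alpha Z^\beta|\le C^{|\alpha|+|\beta|}e^{-\lambda\cdot\alpha t}h^{-\frac{|\alpha|+|\beta|}2}\le C^{|\alpha|+|\beta|}h^{\frac n2}e^{\Sigma t}\CE_\nu(t).
\]
The factor $R^{-|\alpha|-|\beta|}$ makes the series converge, also after differentiating in $t$ or shifting $t$ by $2T_0$. With \eqref{G1}, this gives the upper bounds.

After division by $\CE_\nu(t)$, the kernel of the remainder stays in a bounded set of entire functions of $(y,\eta)$. If $\alpha$ realizes the maximum in \eqref{Enu}, its coefficient of $y^\alpha\eta^\alpha$ is bounded from below, and this $\alpha$ lies in a finite set. By Montel's theorem, the norm of the corresponding operator cannot tend to $0$ along any sequence.
\end{proof}

\section{Spectral projection}\label{s4}

Fix $\mu$, and $\delta>0$ such that $D(z_\mu,3\delta h)$ contains no other pseudo-resonance. We study
\[
\Pi_\mu=-\frac1{2i\pi}\oint_{|z-z_\mu|=\delta h}R(z)\,dz:\ L^2_{\rm comp}(\R^n)\longrightarrow L^2_{\rm loc}(\R^n).
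\]

\begin{theorem}[Spectral projection]\label{T2}
Assume (A1)--(A3). For every $\mu$ and $h$ small, $P$ has exactly $N_\mu$ resonances in $D(z_\mu,\delta h)$, counted with multiplicity. Moreover,
\begin{equation}\label{Pi}
\Pi_\mu=\sum_{\alpha\in\CA_\mu}c_\alpha(\,\cdot\,,\overline{f_\alpha})f_\alpha,\qquad
c_\alpha=h^{-|\alpha|-\frac n2}\,\frac{e^{-i\frac\pi2(|\alpha|+\frac n2)}}{\alpha!\,(2\pi)^{n/2}}\prod_{j=1}^n\lambda_j^{\alpha_j+\frac12},
\end{equation}
where the functions $f_\alpha$ have the following properties.

$i)$ They are bounded in $L^2_{\rm loc}(\R^n)$, and their microsupport is contained in $\Lambda_+$.

$ii)$ Microlocally near $(0,0)$, $f_\alpha=a_\alpha(x,h)e^{i\varphi_+(x)/h}$, where $a_\alpha$ is a classical symbol with leading term $x^\alpha+\CO(|x|^{|\alpha|+1})$.

$iii)$ $Pf_\alpha=\sum_\beta M_{\beta\alpha}f_\beta$, where the matrix $M(h)$ is a classical symbol and
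\[
h^{\frac{|\beta|-|\alpha|}2}(M-z_\mu)_{\beta\alpha}=\CO(h^{3/2}).
\]

$iv)$ The resonances in $D(z_\mu,\delta h)$ are the eigenvalues of $M$, and so equal $z_\mu+\CO(h^{3/2})$. The operator $R(z)-\sum_{\alpha,\beta}c_\alpha\big((M-z)^{-1}\big)_{\beta\alpha}(\,\cdot\,,\overline{f_\alpha})f_\beta$ is holomorphic in this disc.
\end{theorem}

For $N_\mu=1$ and $V$ globally analytic, this is Theorem 4.1 of \cite{BFRZ11}. By $ii)$, if $\chi(0)\ne0$, the non-zero singular values of $\chi\Pi_\mu\chi$ are of order $h^{-|\alpha|-n/2}$, $\alpha\in\CA_\mu$.

\begin{remark}\rm
The formula of \cite{BFRZ11} does not extend to the individual resonances of a cluster. Let $n=2$ and $\mu=\lambda_2=2\lambda_1$, and suppose that the coefficient $\gamma$ of $x_1^2x_2$ in the Taylor series of $V$ is not zero. By \eqref{lin}, the cubic part of $r$ is $\gamma\lambda_1^{-1}\lambda_2^{-1/2}(y_2\eta_1^2-y_1^2\eta_2)$. Computing $Q_\mu$ on $y_1^2$ and $y_2$, we find the two resonances
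\[
z_\mu\pm e^{-i\pi/4}\gamma\lambda_1^{-3/2}h^{3/2}+\CO(h^2).
\]
By $iv)$, their two projections have the same leading term, which is one half of the term $\alpha=(2,0)$ of \eqref{Pi}. The power $h^{3/2}$ is thus optimal. Splittings of multiple pseudo-resonances were first studied in \cite[Section 4]{Sj}.
\end{remark}

\subsection{Representation of the resolvent}

Let $C>0$, and choose $\nu$ with $\Sigma+\nu>C+2$. With $T=L|\ln h|$, put
\[
\widetilde W(t)=\zeta(T-t)W(t)+\big(1-\zeta(T-t)\big)\sum_{\mu<\nu}W_\mu(t),\qquad
\widetilde R(z)=\frac ih\int_0^\infty e^{it\sigma}\widetilde W(t)\,dt .
\]
The integral converges for $\im\sigma>0$. We extend it meromorphically, keeping the same notation, by means of
\begin{equation}\label{lap}
\frac ih\int_{t'}^\infty e^{it\sigma}e^{-itQ_\mu/h}\,dt=e^{it'(\sigma-Q_\mu/h)}(Q_\mu-h\sigma)^{-1}.
\end{equation}
For $z\in\Omega(C+1,\delta/2)$ and $k\in\N$, we have
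\begin{equation}\label{tail}
\Big\|\int_{t_1}^\infty e^{it\sigma}\partial_t^k\widetilde W(t)\,dt\Big\|\lesssim e^{st_1}m(t_1).
\end{equation}
Indeed, the part $\widetilde W-\sum_{\mu<\nu}W_\mu$ is controlled by Lemma \ref{expa} and \eqref{Enu}. For each $W_\mu$, we use \eqref{lap}, \eqref{Qmu} and the inequality $h^{-|\alpha|}e^{-\mu t_1}\le1$ for $\alpha\in\CA_\mu$.

\begin{proposition}\label{rep}
Given $N$, for $L$ large and $z\in\Omega(C,\delta)\cap D(E_0,Ch)$,
\begin{equation}\label{repf}
\chi R(z)\chi=\widetilde R(z)+\chi(P-z)^{-1}(1-\psi_0(P))\chi+\CO(h^N).
\end{equation}
If $\chi=1$ near $0$, the same formula holds after applying $A\mapsto\Xi\CV A\CV^*\Xi$, with $\Xi\CV W_\mu\CV^*\Xi$ replaced by $\tau_0(y)\CK_\mu\tau_0(hD)$.
\end{proposition}

The second term of \eqref{repf} is holomorphic and $\CO(1)$ near $[E_0-\varepsilon,E_0+\varepsilon]$.

\begin{proof}
Let $\mathcal D$ be the disc $|\sigma|<C+1$, with the closed discs of radius $\delta/2$ around the points $-i(\Sigma+\mu)$ removed. For $\delta$ small, it is a connected open set, independent of $h$. Let $\mathcal G(\sigma)$ be the error term in \eqref{repf}. It is holomorphic in $\mathcal D$. By Theorem \ref{k1} and \eqref{tail}, it is $\CO(h^{-K})$ there, where $K$ \emph{does not depend on} $L$.

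For $\im\sigma\ge1$, the spectral theorem gives
\[
\mathcal G(\sigma)=\frac ih\int_{T-1}^\infty e^{it\sigma}(W-\widetilde W)(t)\,dt=\CO(h^{L-K}),
\]
after increasing $K$, still independently of $L$. We apply the two-constants theorem to the subharmonic function $\ln\|\mathcal G\|$. On each compact subset of $\mathcal D$, it gives $\mathcal G=\CO(h^{cL-K})$, where $c>0$ only depends on that subset. It remains to take $L$ large. The local version is proved in the same way, with \eqref{G2} in place of \eqref{G1}.
\end{proof}

We can write $\CK_\mu(t)=F_\mu e^{-itQ_\mu/h}F'_\mu$. Here $F_\mu:\CP_\mu\to L^2$ is the multiplication by $\tau$, and $F_\mu'f$ is the component in $\CP_\mu$ of the Taylor series of $\tau(hD)f$ at $0$. Set $F=B_1F_\mu e^{2iT_0Q_\mu/h}$, $F'=F'_\mu B_2$ and $M_0=E_0+Q_\mu$. By \eqref{lap} and \eqref{repf}, on the circle $|z-z_\mu|=\delta h$,
\begin{equation}\label{pol}
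\chi R(z)\chi=F(M_0-z)^{-1}F'+H(z)+\CO(h^N),
\end{equation}
where $H$ is holomorphic inside. Hence, for $g$ holomorphic and bounded near the closed disc,
\begin{align}
-\frac1{2i\pi}\oint g(z)\chi R(z)\chi\,dz&=Fg(M_0)F'+\CO(h^\infty),\label{C1}\\
-\frac1{2i\pi}\oint g(z)\Xi\CV\chi R(z)\chi\CV^*\Xi\,dz&=\tau_0(y)F_\mu g(M_0)F'_\mu\tau_0(hD)+\CO(h^\infty).\label{C2}
\end{align}

\subsection{The number of resonances}

Let $V_0(x)=V(x)\tau(x/R)$ with $R$ large. Then $V-V_0$ and $x\cdot\nabla(V-V_0)$ are uniformly small. So $x\cdot\xi$ is an escape function for $P-V_0$ at the energy $E_0$. Take $V_0\prec\chi$ and a distortion outside $\supp\chi$. By Theorem \ref{k2}, $R_0(z)=(P_\theta-V_0-z)^{-1}$ is holomorphic and polynomially bounded in $D(E_0,Ch)$. Moreover,
\[
(P_\theta-z)^{-1}=R_0-R_0V_0R_0+R_0V_0\,\chi R(z)\chi\,V_0R_0 .
\]
By \eqref{pol}, the Riesz projection of $P_\theta$ for our disc satisfies
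\[
\Pi_{\mu,\theta}=-\frac1{2i\pi}\oint A(z)(M_0-z)^{-1}A'(z)\,dz+\CO(h^\infty),
\]
where $A=R_0V_0F:\CP_\mu\to L^2$ and $A'=F'V_0R_0$ are holomorphic. Substituting $M_0$ for $z$ on the right in the Taylor series of $A$ at $z_\mu$, we can write $A(z)=A_0+A_1(z)(M_0-z)$, with $A_0$ constant and $A_1$ holomorphic. So the integral has its range in that of $A_0$, and its rank is at most $N_\mu$. A projection at distance less than $1$ from an operator of rank at most $N_\mu$ has rank at most $N_\mu$.

Conversely, fix $\chi$ equal to $1$ near $0$, and set $v_\alpha=\chi\CV^*\Xi(\tau y^\alpha)$ and $u_\alpha=\Pi_\mu v_\alpha$ for $\alpha\in\CA_\mu$. By \eqref{C2} with $g=1$,
\begin{equation}\label{ua}
\Xi\CV\chi u_\alpha=\tau_0(y)y^\alpha+\CO(h^\infty).
\end{equation}
The $u_\alpha$ are therefore linearly independent. This proves that $\Pi_{\mu,\theta}$ and $\Pi_\mu$ have rank $N_\mu$, and that the $\Pi_{\mu,\theta}v_\alpha$ and the $u_\alpha$ are bases of their ranges. By \eqref{C2} with $g(z)=z$, the matrix of $P_\theta$ in this basis is $M_0+\CO(h^\infty)$.

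\subsection{The resonant states}

For any larger cut-off $\chi$, \eqref{C1} gives $\chi u_\alpha=Fw+\CO(h^\infty)$, with $w\in\CP_\mu$ polynomially bounded. By the form of $B_1$, the function $Fw$ is microlocalized on $\Lambda_+$ and has norm $\CO(|w|)$, where $|w|$ is the norm in the basis $(y^\alpha)$. Egorov's theorem also gives $\|\Xi\CV Fw\|\gtrsim|w|$. With \eqref{ua}, this shows that $w=\CO(1)$. So the $u_\alpha$ satisfy $i)$.

Let $g_\alpha$ be defined by $\widehat{\CV\overline{g_\alpha}}=\tau_0(\eta)\eta^\alpha$. By \eqref{C2}, microlocally near $(0,0)$ in both variables, the kernel of $\Pi_\mu$ is
\begin{equation}\label{ker}
\sum_{\alpha\in\CA_\mu}\frac{(i/h)^{|\alpha|}}{\alpha!\,(2\pi h)^{n/2}}\,u_\alpha(x)g_\alpha(x').
\end{equation}
The functions $u_\alpha$ and $\overline{g_\alpha}$ are classical Lagrangian distributions on $\Lambda_+$ and $\Lambda_-$. By \eqref{lin}, $y_j=\lambda_j^{1/2}x_j+\CO(x^2)$ on $\Lambda_+$ and $\eta_j=-\lambda_j^{1/2}x_j+\CO(x^2)$ on $\Lambda_-$. So $u_\alpha$ and $g_\alpha$ are both of the form $e^{i\varphi_+/h}$ times a classical symbol, with respective leading terms
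\[
\gamma_+\lambda^{\alpha/2}x^\alpha+\CO(|x|^{|\alpha|+1}),\qquad
\gamma_-(-1)^{|\alpha|}\lambda^{\alpha/2}x^\alpha+\CO(|x|^{|\alpha|+1}).
\]
The constants $\gamma_\pm\ne0$ do not depend on $\alpha$.

To find their product, we compute $(\CV^*\tau,\overline{g_0})$ in two ways. By unitarity, it equals $\int\tau_0\widehat\tau\,d\eta=(2\pi h)^{n/2}+\CO(h^\infty)$. By stationary phase for $2\varphi_+$, it equals $\gamma_+\gamma_-(2\pi h)^{n/2}e^{in\pi/4}\prod_j\lambda_j^{-1/2}(1+\CO(h))$. Thus $\gamma_+\gamma_-=e^{-in\pi/4}\prod_j\lambda_j^{1/2}$.

We now divide $u_\alpha$ and $g_\alpha$ by the above coefficients of $x^\alpha$, without changing the notation. Both then satisfy $ii)$, and \eqref{ker} becomes $\sum_\alpha c_\alpha u_\alpha(x)g_\alpha(x')$.

\subsection{End of the proof of Theorem \ref{T2}}

Since $V$ is real, the kernels of $R(z)$ and of $\Pi_\mu$ are symmetric. Let $c$ be the diagonal matrix of the $c_\alpha$. The kernel of $\Pi_\mu$ is then exactly
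\[
\sum_{\alpha,\beta}G_{\beta\alpha}c_\alpha\,u_\alpha(x)u_\beta(x'),\qquad\text{with}\quad Gc=c\,{}^tG .
\]
Comparing with \eqref{ker}, we get $g_\alpha=\sum_\beta G_{\beta\alpha}u_\beta$ microlocally near $(0,0)$. The leading symbols of the $u_\beta$ are linearly independent, so $G$ is a classical symbol. Looking at the lowest order terms at $x=0$, we see that its leading term $G^0$ satisfies $G^0_{\beta\alpha}=\delta_{\beta\alpha}$ for $|\beta|\le|\alpha|$. In particular, $G^0-1$ is nilpotent.

Define $S=G^{1/2}$ by the binomial series. It is a classical symbol, its leading term has the same triangular form, and $Sc=c\,{}^tS$. Hence $Gc=Sc\,{}^tS$. The functions $f_\alpha=\sum_\beta S_{\beta\alpha}u_\beta$ therefore satisfy \eqref{Pi}, $i)$ and $ii)$.

The relation $Sc=c\,{}^tS$ also gives $S_{\beta\alpha}=\CO(h^{|\alpha|-|\beta|})$ for $|\beta|<|\alpha|$. Thus $\|S-1\|_h\lesssim h^{1/2}$. The matrix $M$ is conjugate to $M_0+\CO(h^\infty)$ by $S$ and a constant diagonal matrix, so $iii)$ follows from \eqref{Qmu}. Finally, $M$ is the matrix of $P_\theta$ on the range of $\Pi_{\mu,\theta}$, and the polar part of $(P_\theta-z)^{-1}$ is $(P_\theta-z)^{-1}\Pi_{\mu,\theta}$. This gives $iv)$.

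\section{Resolvent estimate}\label{s5}

For $z\in\Omega(C,\delta)$, recall that $s=-\im z/h$ and set
\[
T(z)=\frac{\big|\ln(h+|z-E_0|)\big|}{\lambda_1},\qquad\Theta(z)=\int_0^{T(z)}e^{st}m(t)\,dt .
\]

\begin{theorem}[Resolvent estimate]\label{T3}
Assume (A1)--(A3) and that $\varepsilon$ is small. Let $C,\delta>0$ and $\chi\in C_0^\infty(\R^n)$.

$i)$ For $z\in\Omega(C,\delta)$, we have $\|\chi R(z)\chi\|\lesssim h^{-1}\Theta(z)$.

$ii)$ If $\chi(0)\ne0$ and $z\in\Omega(C,\delta)\cap D(E_0,Ch)$, we have $\|\chi R(z)\chi\|\asymp h^{-1}\Theta(z)$.
\end{theorem}

\begin{remark}\rm
The function $\ln(e^{st}m(t))$ is concave and piecewise linear. So, for $s$ fixed, the norm in $ii)$ is of order $h^{-1-e(s)}$, where
\[
e(s)=\max\bigg(0,\ \max_{1\le k\le n}\Big(\frac s{\lambda_k}-\frac12\sum_{j>k}\Big(\frac{\lambda_j}{\lambda_k}-1\Big)\Big)\bigg).
\]
There is an extra factor $|\ln h|$ exactly when $s=\frac12\sum_{\lambda_j>\lambda_k}\lambda_j$ for some $k$. The term $k=n$ corresponds to the lower bound of \cite{DW}, and the value $s=0$ to \cite{ABR,BBR}. At the depth of the resonances, that is for $s\ge\Sigma$, we have $e(s)=n/2+(s-\Sigma)/\lambda_1$.
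\end{remark}

\subsection{The upper bound}

We first prove that, for $k\in\N$,
\begin{equation}\label{der}
\|\partial_t^kW(t)\|\lesssim\big(e^{-\lambda_1t}/h\big)^km(t),\qquad0\le t\le t_1 .
\end{equation}
By \eqref{phi}, the time derivatives of $\phi$ are $\CO(e^{-\lambda_1t})$ in $C^\infty$. So, for $t\in I_L$, \eqref{der} follows from \eqref{G1} and Lemma \ref{L2}.

For $t\le L^{-1}|\ln h|$, consider a trajectory which is in $\CB$ at the times $0$ and $t$. It lies in $\supp\omega$ during $[T_0,t-T_0]$. By Proposition \ref{nf} $iii)$, the integral of $|(y,\eta)|$ over this interval is bounded. Since $H_q|y|\ge(\lambda_1-C|(y,\eta)|)|y|$, we get $|y|\lesssim e^{-\lambda_1t}$ at the time $T_0$. Hence $|p-E_0|=|q|\lesssim e^{-\lambda_1t}$ on this trajectory. Now each time derivative of $W$ inserts a factor $-i(P-E_0)/h$ before $\psi_0(P)$ in \eqref{ego}. Since $e^{-\lambda_1t}\ge h^{1/8}$, the calculus in $S^{1/8}$ gives \eqref{der}.

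By Theorem \ref{T2}, the hypothesis of Theorem \ref{k3} is satisfied. After decreasing $\varepsilon$, we can repeat the proof of Proposition \ref{rep} in discs of fixed radius centered anywhere on the real $\sigma$-axis. So \eqref{repf} holds in the whole of $\Omega(C,\delta)$, and it is enough to estimate $\widetilde R(z)$.

Split its integral with the function $\zeta(t-T(z)+1)$. The part with $t\le T(z)$ is $\CO(h^{-1}\Theta(z))$ by Theorem \ref{T1}. In the other part, we integrate by parts $k$ times if $|\sigma|\ge1$. We have $h\langle\sigma\rangle\asymp e^{-\lambda_1T(z)}$. So, by \eqref{der} and \eqref{tail}, this part is bounded by $Ch^{-1}$ times
\[
\int_{T(z)-1}^{t_1}e^{st}m(t)e^{-k\lambda_1(t-T(z))}\,dt+e^{st_1}m(t_1)e^{-k\lambda_1(t_1-T(z))}.
\]
For $k$ large, this is $\CO(e^{sT(z)}m(T(z)))=\CO(\Theta(z))$, which proves $i)$.

\subsection{The lower bound near the real axis}

To prove $ii)$, we can assume that $\chi=1$ near $0$. We write $\Theta=\int_0^{t_1}e^{st}m(t)\,dt$, which is comparable to $\Theta(z)$ in the disc. Let $A$ be a large constant, fixed in the next subsection. We suppose here that $s\le A/|\ln h|$, so that $\Theta\lesssim(|s|+|\ln h|^{-1})^{-1}$.

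For $Y\ne0$, define $\vartheta(Y)$ by $|e^{-\vartheta\lambda}Y|=1$. Let $0\ne\beta\in C_0^\infty(]0,1[)$ and $T'=c|\ln h|$, and put
\[
u(y)=h^{-n/4}e^{(i\re\sigma-\Sigma)\vartheta(Y)}\beta\big(\vartheta(Y)/T'\big),\qquad Y=h^{-1/2}y .
\]
We have $\sum_j\lambda_jY_j\partial_j\vartheta=1$, and $dY$ is $e^{2\Sigma\vartheta}d\vartheta$ times a fixed measure on the sphere. It follows that $\|u\|^2\asymp T'$ and $\|(Q^\circ-h\re\sigma)u\|\lesssim h\|u\|/T'$.

As a function of $Y$, $h^{n/4}u$ has each Schwartz seminorm bounded by $e^{C'T'}$ for some $C'$. The symbol $r$ starts in degree $3$. So $\|\Op(r)u\|\lesssim h^{5/4}\|u\|$ if $c$ is small, and the same bound holds with $r$ replaced by a symbol vanishing near $0$. Thus a microlocal truncation $v$ of $\CV^*u$, supported in $\{\chi=1\}$, satisfies
\[
\|(P-z)v\|\lesssim h\big(|s|+|\ln h|^{-1}\big)\|v\| .
\]
Since $v=\chi R(z)\chi(P-z)v$, this proves $ii)$ in this case.

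\subsection{The lower bound below the real axis}

Suppose now that $s\ge A/|\ln h|$. We show that the kernel of the resolvent is close to a rank one kernel on a suitable set.

Since $m=1$ on $[0,t_n]$, the interval $[t_n/2,t_1]$ carries at least half of $\Theta$. Put $c=\lambda_1/(8\lambda_n^2)$. There is an interval $J\subset[t_n/2,t_1]$ of length $c|\ln h|$ such that $\int_Je^{st}m(t)\,dt\gtrsim\Theta$. With $\rho_j$ as in \eqref{rho}, and with small constants $0<\gamma\ll\gamma_1$, define
\[
\mathcal Y=\big\{y;\ y_1=\gamma_1\rho_1(a)\text{ for some }a=a(y)\in J,\ \ \gamma\rho_j(a)\le y_j\le2\gamma\rho_j(a)\text{ for }j\ge2\big\}.
\]
We fix $\gamma_1$ so that $\tau_0=1$ on $\mathcal Y$.

We use the local version of \eqref{repf} and split its integral with $\zeta(t-t_n/4)$. The part with $t\le t_n/4+1$ has norm
\begin{equation}\label{early}
\CO\Big(h^{-1}\int_0^{t_n/4+1}e^{st}\,dt\Big)=\CO\big(e^{-A/2\lambda_n}h^{-1}\Theta\big).
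\end{equation}
By \eqref{G2}, the other part, acting on $\widehat f$, has the kernel $ih^{-1}(2\pi h)^{-n/2}I(y,\eta)$ on $\mathcal Y\times\mathcal Y$, up to an operator of norm $\CO(1)$. Here
\[
I(y,\eta)=\int\zeta(t-t_n/4)e^{it\sigma}\sK(t,y,\eta)\,dt ,
\]
where, for $t\ge T$, $\sK$ is replaced by $\sum_{\mu<\nu}\sK_\mu$ and the integral is understood through \eqref{lap}.

\begin{lemma}\label{rk1}
Let $a=a(y)$, $a'=a(\eta)$, $\bar a=(a+a')/2$ and $\varsigma=(\Sigma-i\sigma)/\lambda_1$. Uniformly on $\mathcal Y\times\mathcal Y$,
\[
e^{-(i\sigma-\Sigma)\bar a}I(y,\eta)-\lambda_1^{-1}\Gamma(\varsigma)(-i\gamma_1^2)^{-\varsigma}
\]
is as small as we wish, provided that $\gamma$, and then $h$, are small enough.
\end{lemma}

\begin{proof}
Write $t=\bar a+u$. In the variables \eqref{YZ},
\[
\Phi:=Y\cdot Z=\sum_jw_je^{-\lambda_ju},\qquad w_1=\gamma_1^2,\qquad0<w_j\le4\gamma^2\quad(j\ge2).
\]
Let $B$ be large. We cut the integral smoothly into the regions $u\le-B$ and $u\ge-B-1$.

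In the first region, take $t'=t''$ in \eqref{YZ} and put $\iota=\lambda_1/(16\lambda_n)$. Since $|a-a'|\le c|\ln h|$, the ratios $y_j/\eta_j$ and their inverses are at most $2h^{-\iota}$. Hence $|Y|^2+|Z|^2\lesssim h^{-\iota}\Phi$. Since $t\ge t_n/4$, we also have $h\Phi\lesssim h^{4\iota}$. The terms with $d\ge3$ in \eqref{scal}, and their time derivatives, are therefore $\CO(h^{\iota/4}\Phi)$. All the $w_j$ being positive, we obtain
\[
|\partial_t\phi/h|\gtrsim\Phi\ge\gamma_1^2e^{-\lambda_1u},\qquad|\partial_t^k\phi/h|\lesssim\Phi .
\]
The amplitude $b$ is bounded with its derivatives. By integrations by parts, this region contributes $\CO(e^{-B})$ to $e^{-(i\sigma-\Sigma)\bar a}I$, uniformly in $\gamma$.

In the second region, take $t'=(a+u)/2$ and $t''=(a'+u)/2$. Then $Y_1=Z_1=\gamma_1e^{-\lambda_1u/2}$, and $|Y_j|,|Z_j|\le2\gamma e^{-\lambda_ju/2}$ for $j\ge2$. We use \eqref{tay}. The terms with $\lambda\cdot\alpha\ge\nu$ are absolutely integrable. The others form the $\sK_\mu$, $\mu<\nu$, and are integrated over $u\ge0$ by \eqref{lap} and \eqref{Qmu}. It follows that $e^{\Sigma t}\sK$ can be replaced by $e^{i\Phi}$, with an error $o(1)$ as $h\to0$. As $\gamma\to0$, the resulting regularized integral converges to the one with $w_2=\dots=w_n=0$. The convergence is uniform, because $\sigma$ stays at distance $\delta$ from the points $-i(\Sigma+\mu)$.

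Finally, in the sense of analytic continuation,
\[
\int_\R e^{(i\sigma-\Sigma)u}\exp\big(i\gamma_1^2e^{-\lambda_1u}\big)\,du=\lambda_1^{-1}\Gamma(\varsigma)(-i\gamma_1^2)^{-\varsigma},
\]
and the region $u\le-B$ again contributes $\CO(e^{-B})$ to this integral. We choose $B$, then $\gamma$, then $h$.
\end{proof}

The function $\Gamma$ has no zero, and $\varsigma$ stays in a compact set. We can thus fix $\gamma$ so that the error in Lemma \ref{rk1} is at most half of the main term. We integrate $I$ on $\mathcal Y\times\mathcal Y$ against the conjugate of $e^{(i\sigma-\Sigma)a(y)/2}e^{(i\sigma-\Sigma)a(\eta)/2}$. By \eqref{rho}, the norm of the second part is at least a constant times
\[
h^{-1-\frac n2}\int_{\mathcal Y}e^{(s-\Sigma)a(y)}\,dy\asymp h^{-1-\frac n2}\int_Je^{(s-\Sigma)a}\prod_j\rho_j(a)\,da=\frac1h\int_Je^{sa}m(a)\,da\gtrsim\frac\Theta h .
\]
The constants do not depend on $A$. For $A$ large, this dominates \eqref{early}, and Theorem \ref{T3} is proved.

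\section{Large time behavior of the Schr\"odinger group}\label{s6}

By Theorem \ref{T2} $iv)$, the contribution of the resonances near $z_\mu$ to the cut-off group is
\[
\mathcal R_\mu(t)=-\frac1{2i\pi}\oint_{|z-z_\mu|=\delta h}e^{-itz/h}\chi R(z)\chi\,dz=\sum_{\alpha,\beta\in\CA_\mu}c_\alpha\big(e^{-itM/h}\big)_{\beta\alpha}(\,\cdot\,,\overline{\chi f_\alpha})\,\chi f_\beta .
\]

\begin{theorem}[Schr\"odinger group expansion]\label{T4}
Assume (A1)--(A3) and that $\varepsilon$ is small. Let $\nu\ge0$, $\chi\in C_0^\infty(\R^n)$ and $\psi\in C_0^\infty([E_0-\varepsilon,E_0+\varepsilon])$. Uniformly for $t\ge|\ln h|/\lambda_1$,
\[
\chi e^{-itP/h}\chi\psi(P)=\sum_{\mu<\nu}\mathcal R_\mu(t)\psi(P)+\CO\Big(\max_{\lambda\cdot\alpha\ge\nu}h^{-|\alpha|-\frac n2}e^{-(\Sigma+\lambda\cdot\alpha)t}\Big)+\CO(h^\infty).
\]
Suppose moreover that $\chi=1$ near $0$ and $\psi=1$ near $E_0$. Then, for every $L$, the norm of the remainder is comparable to this maximum for $|\ln h|/\lambda_1\le t\le L|\ln h|$.
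\end{theorem}

\begin{remark}\rm
The maximum is at most $h^{-\frac n2-\frac\nu{\lambda_1}}e^{-(\Sigma+\nu)t}$, with equality when $\nu\in\lambda_1\N$. This gives the best possible value of the exponent left unspecified in \cite[Theorem 6.1]{BFRZ11}.

The starting time cannot be improved. For $t\le t_1$, the first term $\mathcal R_0(t)$ has a norm of order $h^{-n/2}e^{-\Sigma t}\ge e^{\lambda_1(t_1-t)/2}m(t)$. By Theorem \ref{T1}, it is much larger than the propagator itself as soon as $t_1-t\to+\infty$.
\end{remark}

\begin{proof}
The pseudodifferential calculus gives $\chi U(t)\chi\psi(P)=W(t)\psi(P)+\CO(h^\infty)$. By \eqref{C1} with $g(z)=e^{-itz/h}$, we have $\mathcal R_\mu(t)=e^{-itE_0/h}W_\mu(t)+\CO(h^\infty)$, uniformly for $t\ge0$. The expansion for $t_1\le t\le L|\ln h|$ is then the first estimate of Lemma \ref{expa}.

For $t\ge L|\ln h|$, Theorem \ref{k3} and \eqref{Qmu} show that the left hand side and the $\mathcal R_\mu(t)$ are $\CO(h^{\Sigma L/2-K})+\CO(h^\infty)$, with $K$ independent of $L$. To bound the remainder by $\CO(\CE_\nu(t))+\CO(h^N)$ for all $t\ge t_1$, it is thus enough to take $L$ large in terms of $N$.

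For the lower bound, we apply $A\mapsto\Xi\CV A\CV^*\Xi$ to the remainder, with $\tau_0$ supported so close to $0$ that $\psi(P)\CV^*\Xi=\CV^*\Xi+\CO(h^\infty)$. By \eqref{G2} and \eqref{C2}, we obtain $e^{-itE_0/h}$ times the second operator of Lemma \ref{expa}, modulo $\CO(h^N)$.
\end{proof}

\appendix

\section{Construction of the normal form}\label{sA}

We prove Proposition \ref{nf} in three steps.

\emph{The formal series.} The metaplectic operator associated with \eqref{lin} conjugates $P-E_0$ to an operator with symbol $\sum_j\lambda_jy_j\eta_j+\CO(|(y,\eta)|^3)$. On formal symbols, $\frac ih[Q^\circ,\,\cdot\,]$ multiplies $h^jy^\alpha\eta^\beta$ by $\lambda\cdot(\alpha-\beta)$. By induction on the degree, there is a real formal series $a$, starting in degree $3$, such that the conjugation by $e^{i\Op(a)/h}$ removes all the non-resonant monomials. We realize $a$ as a compactly supported symbol by Borel's lemma. The conjugated operator $Q'$ has a real symbol, with the Taylor series $\sum_j\lambda_jy_j\eta_j+\sum r_{j\alpha\beta}h^jy^\alpha\eta^\beta$. The last sum is over resonant monomials of degree at least $3$.

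\emph{The symbol $r$.} Put
\[
r_j=\sum_{\alpha,\beta}r_{j\alpha\beta}\,y^\alpha\eta^\beta\,\zeta\big(2-|y|^2|\eta|^2/\delta_{j\alpha\beta}\big).
\]
Since $|\alpha|$ and $|\beta|$ are comparable, this series converges in $C^\infty$ on the unit ball if the $\delta_{j\alpha\beta}>0$ decrease fast enough. Each term differs from its monomial by a function which vanishes near $\{y=0\}\cup\{\eta=0\}$. The tail of the series vanishes to high order on this set. So a Borel sum $r$ of the $h^jr_j$ satisfies $ii)$.

We cut $r$ off in a small ball. Then $r_0$ has a small Hessian and vanishes on $\{y=0\}\cup\{\eta=0\}$. Thus $|\partial_\eta r_0|\le\lambda_1|y|/2$ and $|\partial_yr_0|\le\lambda_1|\eta|/2$, which gives $iii)$.

\emph{The flat remainder.} Microlocally near $0$, $Q'=Q+\Op(e)$, where $e$ is real, classical, supported in a small ball, and all its coefficients are flat at $0$. For $0\le u\le1$, let $Q_u=Q+u\Op(e)$. Let $X_u$ be the Hamiltonian field of its principal symbol. It is a small compactly supported $C^1$ perturbation of the linear field, and it vanishes at $0$.

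We claim that $X_ua=f$ has a smooth solution, flat at $0$, for every $f\in C_0^\infty$ flat at $0$. Write $f=f_++f_-$ with $f_+=f\zeta(2-|\eta|/|y|)$. Both terms are smooth and flat at $0$, and they are supported in the cones $|\eta|\le2|y|$ and $|y|\le|\eta|$ respectively. The first cone is invariant under the forward flow, and $|y|$ grows exponentially in it. So, for $t\le0$, if $\exp(tX_u)(\rho)\in\supp f_+$, then $|\exp(tX_u)(\rho)|\le Ce^{-c|t|}|\rho|$. The symmetric statement holds for $f_-$. The derivatives of the flow grow at most exponentially, and $f_\pm$ are flat. Therefore
\[
a=\int_{-\infty}^0f_+\circ\exp(tX_u)\,dt-\int_0^{+\infty}f_-\circ\exp(tX_u)\,dt
\]
converges with all its derivatives in $(\rho,u)$, is flat at $0$, and solves the equation.

We apply this claim at each order in $h$, with a fixed cut-off. It gives a real, compactly supported, classical symbol $a_u$, flat at $0$, such that $\frac ih[Q_u,\Op(a_u)]=-\Op(e)$ microlocally in a fixed ball around $0$. Let $\CV_u$ be the unitary solution of $\partial_u\CV_u=\frac ih\Op(a_u)\CV_u$ with $\CV_0=1$. Its canonical map fixes $0$ and is tangent to the identity there. Microlocally near $0$ we have $\partial_u(\CV_u^*Q_u\CV_u)=0$, hence $\CV_1^*Q'\CV_1=Q$. The composition of the three conjugations is the operator $\CV$.

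\end{document}
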